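\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage[utf8]{inputenc}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\begin{document}

\title{Many-particle Quantum Hydrodynamics of Ferromagnetic Dipolar Bose-Einstein Condensates with Error Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Schr\"odinger dynamics of $N$ bosons of any integer spin $F\geq1$ converges to a closed system of continuity, Euler and Landau-Lifshitz equations. The atoms move in a periodic box and interact through a repulsion, the full spin-dependent dipole force and a strong ferromagnetic exchange. No factorization of correlation functions is assumed at positive times. The densities, the currents and the momentum flux converge at a rate which is a power of $N$, as long as the hydrodynamic solution is smooth and its density is positive. The result includes dilute gases, with interaction radius $N^{-\beta}$ for $\beta<19/45$, and exchange potentials too strong for the Born approximation. We show that the closure fails at bounded exchange coupling. The anisotropic spin wave instability is established for the many-particle dynamics itself. At positive internal field the magnetized state is stable for all times. At negative internal field, in a large box, a perturbation of size $N^{-\alpha}$, with some $\alpha>0$, reaches order one in a time of order $\ln N$.
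\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Condensates of magnetic atoms, such as chromium \cite{Cr}, combine superfluidity with magnetic order. In the ferromagnetic phase the spin texture carries vorticity, and the dipole interaction couples the direction of the magnetization to the direction of wave propagation \cite{KU}. Both effects are conveniently described in terms of the density, the velocity and a unit magnetization vector.

Equations for these fields have been obtained from mean-field theory by Lamacraft \cite{Lam}, by Barnett, Podolsky and Refael \cite{BPR}, and, for dipolar condensates of spin $F$, by Kudo and Kawaguchi \cite{KK}. The ferromagnetic closure rests on the assumption that the gas stays fully magnetized at every point. This is expected when the exchange energy is large \cite{KK,Lep}, while in general the nematic tensor is an independent variable \cite{YU}. Andreev \cite{And} and Trukhanova and Obukhov \cite{TO} started instead from the many-particle Schr\"odinger equation, see also Ref.~\cite{AMT}. In Ref.~\cite{TO} the balance equations for spin 1 are closed by three assumptions: the spinor has the ferromagnetic form, the pair correlation functions factorize, and the kinetic pressure and the thermal-spin terms are negligible. Linearization then predicts an anisotropic spin wave instability. None of these works bounds the difference between the hydrodynamic and the many-particle evolutions.

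Rigorous results are available for neighboring problems. Michelangeli and Olgiati \cite{MO} derived the coupled nonlinear Schr\"odinger equations of a spin-1 condensate at fixed effective couplings. Triay \cite{Tri} derived the dipolar Gross-Pitaevskii equation in $\mathbb{R}^3$ for frozen spins, for potentials of positive type with radius $N^{-\beta}$, $\beta<3/8$. For spinless bosons, Euler equations have been obtained in a semiclassical limit by the modulated energy method \cite{GP,Ros,CSZ,ChSZ}, building on the classical result of Serfaty \cite{Ser}. To our knowledge, the ferromagnetic dipolar hydrodynamics has not been derived with a controlled error.

In this article we give such a derivation for every integer spin, keeping the Bohm potential and the spin stress. The main difficulty is that the exchange coupling $\kappa$ must tend to infinity, while the usual mean-field error bounds grow exponentially with the coupling. We subtract from the Hamiltonian only operators linear in the mass, momentum and spin densities. These generate local transformations which respect the ferromagnetic constraint, and the growth rate in our estimate is therefore independent of $\kappa$. Two further inequalities make this work. The first bounds the force which depolarizes the gas by the exchange energy. The second controls the dipole interaction when its cutoff is smaller than the distance between particles.

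Section~\ref{gen} introduces the model and states the main result, Eqs.~(\ref{main}) and (\ref{conv}). Section~\ref{mod} contains its proof. In Sec.~\ref{exc} we apply it to the excitations of the magnetized state.

\section{\label{gen}General theory}

\subsection{Spin coherent states description}

We put $\hbar=m=1$ and work on the unit torus $\mathbb{T}^3$. Repeated vector indices are summed. Let $\bff$ be the spin matrices for an integer spin $F\geq1$. We call a spinor $\varphi$ ferromagnetic if $\rho=\varphi^\dagger\varphi>0$ and $(\bn\cdot\bff)\varphi=F\varphi$ for a unit vector $\bn$. Its spin density is $\mathbf{F}=F\rho\bn$.

Such spinors form a smooth cone in $\mathbb{C}^{2F+1}\setminus\{0\}$. The tangent space at $\varphi$ is the complex span of the eigenvectors of $\bn\cdot\bff$ with eigenvalues $F$ and $F-1$, and we denote by $T$ the projector on it. Let $\Lambda$ be the projector on the eigenvalue $F$ alone, and put
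\begin{equation}
\Lambda^\perp=1-\Lambda,\qquad S=F-\bn\cdot\bff\geq\Lambda^\perp .
\end{equation}

For a smooth ferromagnetic field let $\boldsymbol\theta_i=\bn\times\partial_i\bn$ and $v_i=\mathrm{Im}(\varphi^\dagger\partial_i\varphi)/\rho$. The spin commutation relations show that $\partial_i+i\boldsymbol\theta_i\cdot\bff$ commutes with $\bn\cdot\bff$, so it maps $\varphi$ to a multiple of $\varphi$. Hence
\begin{equation}\label{D}
D_i=\partial_i-\frac{\partial_i\rho}{2\rho}-iv_i+i\boldsymbol\theta_i\cdot\bff
\qquad\text{satisfies}\qquad D_i\varphi=0,\quad [D_i,\bn\cdot\bff]=0 .
\end{equation}
The same holds for the time derivative, which we label by the index $0$. Differentiating once more, we find the part of the kinetic term which is normal to the cone:
\begin{equation}\label{lam}
\lambda=-\tfrac12(1-T)\Delta\varphi=\tfrac12(1-T)(\boldsymbol\theta_i\cdot\bff)^2\varphi,\qquad(\bn\cdot\bff)\lambda=(F-2)\lambda .
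\end{equation}
This is the depolarizing force which the exchange interaction has to balance.

\subsection{Many-particle description}

We consider $N$ bosons with the Hamiltonian
\begin{equation}\label{H}
H=\sum_{j}\Bigl(-\tfrac12\Delta_j+U(x_j)-\mathbf{b}(x_j)\cdot\bff_j\Bigr)
+\frac{1}{N-1}\sum_{j<k}\Bigl(W_{jk}+\kappa\,w(x_j-x_k)X_{jk}\Bigr),
\end{equation}
where the potential $U$ and the Zeeman field $\mathbf b$ are smooth. The term $W$ contains the repulsion $g>0$ and the dipole coupling $c\geq0$, both smoothed over a radius $R$:
\begin{equation}
W_{12}=\sum_{k\in2\pi\mathbb{Z}^3}\frac{e^{ik\cdot(x_1-x_2)}}{(1+R^2k^2)^4}\bigl(g+c\,\bff_1\cdot\mathsf{G}(k)\bff_2\bigr),\qquad
\mathsf{G}(k)=\frac{k\otimes k}{k^2}.
\end{equation}
At $k=0$ we take $\mathsf G=\nu\mathbf{1}$, where $\nu\geq0$ is the demagnetizing factor. We also write $\mathsf G$ for the corresponding Fourier multiplier, and $\cR=(1-R^2\Delta)^{-2}$. The kernel $\cR(x-y)$ is positive.

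The last term in (\ref{H}) is the ferromagnetic exchange, with $X_{jk}=F^2-\bff_j\cdot\bff_k\geq0$. Its profile $w$ is an even $C^1$ function of range $\ell$:
\begin{equation}\label{w}
\int w=1,\qquad 0\leq w(x)\leq \frac{C\ell^{-3}}{(1+|x|/\ell)^{6}},\qquad |x|\,|\nabla w(x)|\leq Cw(x),
\end{equation}
where $|x|$ is the distance on the torus. The normalized periodization of $(1+x^2/\ell^2)^{-3}$ is an example. The spin-spin Green function of Ref.~\cite{TO} includes a contact term, and that model corresponds to $F=1$, $\kappa=c$ at zero range.

Let $\Psi(t)=e^{-iHt}\Psi(0)$, where $\Psi(0)$ is symmetric, normalized and in the Sobolev space $H^2$. Brackets $\langle\cdot\rangle$ denote expectations in $\Psi$, and a subscript $1$ or $2$ on an operator labels the particle. The exact densities, currents and kinetic tensor are
\begin{align}
\rho_N&=\textstyle\int\Psi^\dagger\Psi, &
\mathbf{F}_N&=\textstyle\int\Psi^\dagger\bff_1\Psi, &
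J_N^i&=\mathrm{Im}\textstyle\int\Psi^\dagger\partial_i\Psi,\nonumber\\
\boldsymbol{\mathcal J}_N^i&=\mathrm{Im}\textstyle\int\Psi^\dagger\bff_1\partial_i\Psi, &
K_N^{ik}&=\mathrm{Re}\textstyle\int\partial_i\Psi^\dagger\partial_k\Psi. \label{fields}
\end{align}
Here the derivatives act on $x_1=x$ and the other positions are integrated out. The momentum flux is $\Pi_N^{ik}=K_N^{ik}-\frac14\partial_i\partial_k\rho_N$.

\subsection{The macroscopic equations}

The limiting dynamics is the mean-field equation projected on the cone,
\begin{equation}\label{proj}
i\partial_t\varphi=T\,h[\varphi]\varphi,\qquad h[\varphi]=-\tfrac12\Delta+U+g\rho-\mathbf{B}\cdot\bff,\qquad \mathbf{B}=\mathbf{b}-c\,\mathsf{G}\mathbf{F}.
\end{equation}
By (\ref{D}), the currents and the kinetic tensor of $\varphi$ are
\begin{align}
J^i&=\rho v_i,\qquad \boldsymbol{\mathcal J}^i=F\rho\Bigl(v_i\bn-\tfrac12\bn\times\partial_i\bn\Bigr),\nonumber\\
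K^{ik}&=\rho v_iv_k+\partial_i\sqrt\rho\,\partial_k\sqrt\rho+\tfrac F2\rho\,\partial_i\bn\cdot\partial_k\bn.\label{closure}
\end{align}
The right-hand side of (\ref{proj}) equals $h[\varphi]\varphi-\lambda$. Since $\lambda$ is pointwise orthogonal to $\varphi$, $\bff\varphi$ and $\partial_i\varphi$, it drops out of the mass, spin and momentum balances. These become
\begin{gather}
\partial_t\rho+\nabla\cdot(\rho\bv)=0,\label{cont}\\
\rho(\partial_t+\bv\cdot\nabla)v_i=\rho\,\partial_i\Bigl(\frac{\Delta\sqrt\rho}{2\sqrt\rho}-U-g\rho\Bigr)-\frac F2\partial_k(\rho\,\partial_i\bn\cdot\partial_k\bn)+F\rho\,\bn\cdot\partial_i\mathbf{B},\label{euler}\\
(\partial_t+\bv\cdot\nabla)\bn=\bn\times\Bigl(\mathbf{B}+\frac{1}{2\rho}\partial_k(\rho\,\partial_k\bn)\Bigr).\label{LL}
\end{gather}
The three terms on the right of (\ref{euler}) are the potential force, the spin stress and the magnetic force. For $F=1$ this is the zero-temperature system of Ref.~\cite{TO}, apart from the spin stress. In the Euler equation printed there it has the opposite sign and $\rho$ stands outside the divergence. The form (\ref{euler}) agrees with the momentum flux given in the same paper.

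Every smooth ferromagnetic initial field gives a smooth solution of (\ref{proj}) on some time interval. To see this, we replace $\Delta$ by the difference Laplacian $\Delta_\epsilon$ with step $\epsilon$, as in Ref.~\cite{SSB}. This gives an ordinary differential equation in $H^m$, $m\geq4$, whose vector field is tangent to the cone at each point. For nearby points $z,z'$ of the cone, Taylor's formula expresses $(1-T_z)(z'-z)$ as a quadratic form in $z'-z$ with smooth coefficients. Thus $y=(1-T)\Delta_\epsilon\varphi$ is quadratic in the first difference quotients of $\varphi$. The Sobolev product and composition inequalities give $\|y\|_\infty\leq C_m$ and $\|y\|_{H^{m-1}}\leq C_m\|\varphi\|_{H^m}$, where $C_m$ depends on $\|\varphi\|_{H^3}$ and $\min\rho$, but not on small $\epsilon$.

Differentiating the identities $Ty=0$ and $(1-T)\partial_i\varphi=0$ gives, for $|\gamma|=m$,
\[
\|T\partial^\gamma y\|_{L^2}+\|(1-T)\partial^\gamma\varphi\|_{H^1}\leq C_m\|\varphi\|_{H^m}.
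\]
Splitting into tangent and normal parts, we get $|\langle\partial^\gamma\varphi,\partial^\gamma y\rangle|\leq C_m\|\varphi\|_{H^m}^2$. Now $T\Delta_\epsilon\varphi=\Delta_\epsilon\varphi-y$, the operator $\Delta_\epsilon$ is symmetric, and $\mathsf G$ is bounded on $H^m$. Therefore $\frac{d}{dt}\|\varphi\|_{H^m}^2\leq C_m\|\varphi\|_{H^m}^2$. The case $m=4$ also bounds $\|\partial_t\varphi\|_\infty$, and so keeps $\rho$ away from zero for a time independent of $\epsilon$. All higher norms are bounded on this interval, and a subsequence converges to a smooth solution as $\epsilon\to0$.

\subsection{The accuracy of the hydrodynamic description}

Let $\varphi(t)$ be a smooth ferromagnetic field with $\int\rho=1$ on an interval $[0,t_*]$. For later use we allow it to solve (\ref{proj}) only approximately, with the defect
\begin{equation}
r_0=i\partial_t\varphi-Th[\varphi]\varphi,\qquad \eta(t)=\max_x\bigl(|r_0|+|\nabla r_0|+|\partial_tr_0|\bigr).
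\end{equation}
Put $f^0=1$ and $\tau=(\rho,\mathbf F)$. The smoothed density and spin fluctuations of particle $j$ are
\begin{equation}
\mu^a_j(x)=\cR(x-x_j)f^a_j-(\cR\tau^a)(x),\qquad a=0,1,2,3 .
\end{equation}
For a bounded symmetric operator $\mathsf A$ on $L^2(\mathbb T^3;\mathbb{R}^4)$, with scalar product $(\cdot,\cdot)$, we define $\cQ[\mathsf A]=\langle(\mu_1,\mathsf A\mu_2)\rangle$. With $\mathsf W=\mathrm{diag}(g,c\mathsf G)$, we measure the distance between $\Psi$ and $\varphi$ by
\begin{gather}
\cE=\cK+\cN+|\cQ|+\cX,\label{E}\\
\cK=\|D_1\Psi\|^2,\quad \cN=\langle S_1\rangle,\quad \cQ=\cQ[\mathsf W],\quad \cX=\tfrac\kappa2\langle w(x_1-x_2)X_{12}\rangle.\nonumber
\end{gather}
Here $D_1$ is the vector operator (\ref{D}) acting on particle 1. The first term measures the kinetic energy relative to the flow, the second is the depolarization, the third is the interaction of the fluctuations, and the last is the exchange energy. The small parameter is
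\begin{equation}\label{delta}
\delta=\frac1\kappa+\frac{1}{N\ell}+R^2+\delta_R,\qquad
\delta_R=\min\bigl\{\sigma,\ \sigma^{3/5}N^{-4/25}\bigr\},\qquad\sigma=\frac{1}{NR^3}.
\end{equation}

Our main result is the following. \emph{There are constants $C,\delta_0>0$ such that, if $\kappa\ell\leq1$ and $\delta\leq\delta_0$, then for $0\leq t\leq t_*$}
\begin{equation}\label{main}
\cE(t)\leq Ce^{Ct}\bigl(\cE(0)+\delta\bigr)+C\max_{0\leq t'\leq t}e^{C(t-t')}\eta(t')^2 .
\end{equation}
\emph{In particular, if $\varphi$ solves (\ref{proj}) and $\Psi(0)=\varphi(0)^{\otimes N}$, then $\cE(t)\leq Ce^{Ct}\delta$, and in $L^1(\mathbb T^3)$}
\begin{equation}\label{conv}
\|\rho_N-\rho\|_1+\|\mathbf F_N-\mathbf F\|_1+\|J_N-J\|_1+\|\boldsymbol{\mathcal J}_N-\boldsymbol{\mathcal J}\|_1+\|K_N-K\|_1\leq Ce^{Ct}\sqrt\delta .
\end{equation}
Here and below the constants depend on $F,g,c,\nu,U,\mathbf b$, on the constant in (\ref{w}), on a lower bound for $\rho$, and on bounds for finitely many derivatives of $\varphi$. They do not depend on $N,\kappa,\ell,R$, or otherwise on $t_*$.

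Two choices show the range of the result. With one interaction radius $\ell=R=N^{-\beta}$ and $\kappa=N^\beta$, the error $\delta$ decays as a power of $N$ for all $0<\beta<19/45$. The gas is dilute when $\beta>1/3$. With $R=N^{-1/5}$ and $\kappa=1/\ell=N^{3/5}$ we have $\delta=O(N^{-2/5})$, although the Born parameter $\kappa/(N\ell)$ of the exchange potential diverges.

Let us first deduce (\ref{conv}) from (\ref{main}). Put $p=|\varphi\rangle\langle\varphi|$ and $q=1-p$. Any one-particle spinor can be written as $\psi=a\varphi+\Lambda^\perp\psi$ with a scalar function $a$. Then $\Lambda D_i\psi=(\partial_ia)\varphi$ and $\|q\psi\|^2=\int\rho|a-\int\rho a|^2+\|\Lambda^\perp\psi\|^2$. The Poincar\'e inequality and $D_iq=D_i$ give
\begin{equation}\label{poinc}
\|q_1\Psi\|+\|\nabla_1q_1\Psi\|\leq C\cY,\qquad\cY=(\cK+\cN)^{1/2}.
\end{equation}
The integral of any field (\ref{fields}) against a function bounded by 1 is the expectation of a bounded quadratic form on $H^1$. Inserting $p+q$ on both sides of this form bounds the left-hand side of (\ref{conv}) by $C(\cY+\cY^2)$. Finally, a product state has $\cK=\cN=\cQ=0$ and
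\[
\cX=\frac{\kappa F^2}{4}\iint w(x-y)\rho(x)\rho(y)|\bn(x)-\bn(y)|^2\leq C\kappa\ell^2\leq C/\kappa .
\]

\section{\label{mod}The modulated energy}

We now prove (\ref{main}). The term $\cK$ is a spinor analogue of the relative entropy used for fluids with a Bohm potential \cite{BGL}. We do not differentiate it directly, because it contains the spin current, whose generator leads out of the cone. We replace it by an operator built from the mass, momentum and spin densities.

Let $h_R$ be $h[\varphi]$ with $(\rho,\mathbf F)$ replaced by $\cR^2(\rho,\mathbf F)$, and let $r=q(i\partial_t\varphi-Th_R\varphi)$. Then $r$ and its first derivatives are $O(\eta+R^2)$. Since $R^4\leq\delta$, we may write $\eta$ for $\eta+R^2$ in this section. The component removed by $q$ is a real multiple of $\varphi$, because $\|\varphi\|$ is constant. Hence $\partial_t\rho+\nabla\cdot(\rho\bv)=2\,\mathrm{Im}\,\varphi^\dagger r$, and the velocity
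\[
\bu=\bv-\rho^{-1}\nabla\Delta^{-1}\bigl(\partial_t\rho+\nabla\cdot(\rho\bv)\bigr)
\]
satisfies $\partial_t\rho+\nabla\cdot(\rho\bu)=0$ and $|\bu-\bv|\leq C\eta$. We define the generator
\begin{equation}\label{L}
L=-i\bu\cdot\nabla-\tfrac i2\nabla\cdot\bu+\alpha+\boldsymbol\beta\cdot\bff,\qquad
\alpha=-v_0-\bu\cdot\bv,\quad\boldsymbol\beta=\boldsymbol\theta_0+u_i\boldsymbol\theta_i .
\end{equation}
Then $\partial_t+iL=D_0+u_iD_i$. The operator $S$ has the same form as $L$, with $\bu=0$, $\alpha=F$ and $\boldsymbol\beta=-\bn$. By (\ref{D}), both $\mathsf d=\partial_t+iL$ and $\mathsf d=iS$ satisfy
\begin{equation}\label{d}
\mathsf d\varphi=0,\qquad[\mathsf d,\bn\cdot\bff]=0 .
\end{equation}

The one-particle operator $M=h_R-L-\langle\varphi,(h_R-L)\varphi\rangle$ obeys $M\varphi=\lambda-r$. The modulated Hamiltonian is
\begin{equation}\label{calH}
\cH=\frac1N\sum_jM_j+\frac{1}{N(N-1)}\sum_{j<k}\Bigl((\mu_j,\mathsf W\mu_k)+\kappa w(x_j-x_k)X_{jk}\Bigr),
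\end{equation}
so that $\langle\cH\rangle=\langle M_1\rangle+\cQ/2+\cX$. On expanding $(\mu_j,\mathsf W\mu_k)$, the terms linear in $\tau$ cancel the mean field in $h_R$. Thus $N\cH$ differs from $H-\sum_jL_j$ by a number, and the Schr\"odinger equation gives the exact identities
\begin{equation}\label{ident}
\frac{d}{dt}\langle\cH\rangle=\Bigl\langle\partial_t\cH+i\Bigl[\sum_jL_j,\cH\Bigr]\Bigr\rangle,\qquad
\frac{d\cN}{dt}=-\Bigl\langle i\Bigl[\sum_jS_j,\cH\Bigr]\Bigr\rangle .
\end{equation}
In the second one we used $\partial_tS+i[L,S]=0$. The commutators are well defined as quadratic forms, since the potentials are $C^1$ and $\Psi(t)\in H^2$.

We will use an averaging inequality familiar from the counting method \cite{KP}. If $\Psi'$ and $\Psi''$ are symmetric in $N-1$ particles which include particle 1, and $Z$ is a bounded one-particle operator, then
\begin{equation}\label{av}
|\langle\Psi',Z_1^\dagger\Psi''\rangle|\leq\|\Psi'\|\Bigl(\|Z_1\Psi''\|^2+\frac{\|Z_1^\dagger\Psi''\|^2}{N-1}\Bigr)^{1/2}.
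\end{equation}
Indeed, $Z_1^\dagger$ may be replaced by its average over these particles, and $\langle Z_j^\dagger\Psi'',Z_k^\dagger\Psi''\rangle=\langle Z_k\Psi'',Z_j\Psi''\rangle$ for $j\neq k$.

\subsection{The depolarizing force}

The force $\lambda$ enters $\cH$ linearly, so a direct estimate of its contribution gives only $\sqrt{\cN}$. The exchange energy improves this. \emph{For any bounded spinor field $\lambda$ with $(\bn\cdot\bff)\lambda=(F-2)\lambda$,}
\begin{equation}\label{normal}
\bigl|\bigl\langle\,(|\lambda\rangle\langle\varphi|)_1\bigr\rangle\bigr|\leq C\|\lambda\|_\infty\Bigl(\cY\bigl(\sqrt{\cN}+\sqrt\delta\bigr)+\sqrt{\delta\cX}\Bigr).
\end{equation}

To prove this, take $\|\lambda\|_\infty=1$. Let $\Phi=\langle\varphi\otimes\varphi|_{12}\Psi$, and put $I[\Xi]=\langle\Psi,\Xi\otimes\Phi\rangle$ for a two-particle function $\Xi(x,y)$, with $x=x_1$, $y=x_2$. We insert $p_2+q_2$ in (\ref{normal}). Since $\Lambda\lambda=0$, the $q_2$ part is at most $C\sqrt{\cN}\,\cY$. The $p_2$ part is $I[\lambda\otimes\varphi]$.

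For a scalar kernel $E$ and bounded spinor fields $\zeta,\zeta'$ we have
\begin{equation}\label{I}
|I[E(x,y)\zeta(x)\otimes\zeta'(y)]|\leq C\|\zeta'(x_2)^\dagger\Psi\|\Bigl(\|E\|_{\rm op}\|\zeta(x_1)^\dagger\Psi\|+N^{-1/2}\|E\|_{\rm HS}\Bigr),
\end{equation}
with the operator and Hilbert-Schmidt norms of $E$. This is (\ref{av}) at fixed $y$, with $\Psi'=\zeta'(y)^\dagger\Psi$, $\Psi''=\langle\varphi|_2\Psi$ and $Z=|\varphi\rangle\langle E(\cdot,y)\zeta|$, followed by the Cauchy-Schwarz inequality in $y$.

Next we bring the second particle within the range of the exchange. Since $\rho$ and $w$ both have integral 1,
\[
\rho(y)-w(x-y)=\nabla_y\cdot\mathbf E,\qquad
\mathbf E=\bigl(\nabla\Delta^{-1}(\rho-1)\bigr)(y)-\bigl(\nabla\Delta^{-1}(w-1)\bigr)(y-x).
\]
The Fourier coefficients of $w$ are bounded by 1. Thus $\|\mathbf E\|_{\rm op}\leq C$, and splitting the Fourier sum at $|k|=1/\ell$ gives $\|\mathbf E\|_{\rm HS}^2\leq C/\ell+C\ell^2\|w\|_2^2\leq C/\ell$.

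Let $\chi=\varphi/\rho$ and $\chi^i=(f^i-Fn^i)\chi$. For $\zeta'=\chi$ or $\chi^i$, the function $\zeta'^\dagger\varphi$ is the constant 1 or 0. So $\nabla(\zeta'^\dagger\psi)=\nabla(\zeta'^\dagger q\psi)$, and (\ref{poinc}) applies. Integration by parts in $y$ and (\ref{I}) then give, whenever $\Lambda\zeta=0$,
\begin{equation}\label{swap}
\bigl|I[(\rho(y)-w(x-y))\,\zeta\otimes\zeta']\bigr|\leq C\cY\bigl(\sqrt{\cN}+(N\ell)^{-1/2}\bigr).
\end{equation}
In particular, $I[\lambda\otimes\varphi]=I[\rho(y)\lambda\otimes\chi]$ may be replaced by $I[w\,\lambda\otimes\chi]$.

The eigenvalue condition on $\lambda$ gives the identity
\begin{equation}\label{alg}
2F\,\lambda\otimes\chi=X_{12}(\lambda\otimes\chi)+f^i\lambda\otimes\chi^i-F\bigl(n^i(x)-n^i(y)\bigr)f^i\lambda\otimes\chi .
\end{equation}
We multiply it by $w(x-y)$, apply $I$, and note that $\Lambda f^i\lambda=0$. The first term is at most $C\langle wX_{12}\rangle^{1/2}\leq C\sqrt{\cX/\kappa}$, because $wX_{12}\geq0$. In the second term, (\ref{swap}) replaces $w$ by $\rho(y)$. Then (\ref{I}) bounds it by $C\cY(\sqrt{\cN}+N^{-1/2})$, since $\|\chi^i(x_2)^\dagger\Psi\|\leq C\cY$. In the third term the kernel $w(x-y)(n^i(x)-n^i(y))$ has operator norm $O(\ell)$ and Hilbert-Schmidt norm $O(\ell^{-1/2})$. Inequality (\ref{I}) with the two particles interchanged bounds it by $C\sqrt{\cN}(\ell+(N\ell)^{-1/2})$. As $\ell\leq1/\kappa\leq\sqrt\delta$, this proves (\ref{normal}).

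We can now compare $M$ with the relative kinetic energy. The operator $M'=M-\frac12D_i^\dagger D_i$ is symmetric and of first order, and $M'\varphi=\lambda-r$ is orthogonal to $\varphi$. Therefore
\[
M'=qM'q+|\lambda-r\rangle\langle\varphi|+|\varphi\rangle\langle\lambda-r| .
\]
The terms with $\lambda$ are bounded by (\ref{normal}), and those with $r=qr$ by $C\eta\cY$. For a scalar function $a$,
\[
M'(a\varphi)=a(\lambda-r)-i(\partial_ia)(v_i-u_i-\boldsymbol\theta_i\cdot\bff)\varphi .
\]
The projector $\Lambda$ annihilates $\lambda$ and $(\boldsymbol\theta_i\cdot\bff)\varphi$, so $\Lambda M'\Lambda$ has norm $O(\eta)$ from $H^1$ to $L^2$. For $\xi=q\psi$ we write
\[
\langle\xi,M'\xi\rangle=\langle\Lambda^\perp\xi,M'\xi\rangle+\langle M'\Lambda\xi,\Lambda^\perp\xi\rangle+\langle\xi,\Lambda M'\Lambda\xi\rangle .
\]
Since $\Lambda^\perp\xi=\Lambda^\perp\psi$, this is at most $C\|\xi\|_{H^1}(\|\Lambda^\perp\psi\|+\eta\|\psi\|)$ in modulus. Collecting the terms and using Young's inequality, we obtain
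\begin{equation}\label{coer}
\bigl|\langle M_1\rangle-\tfrac12\cK\bigr|\leq\tfrac18\cK+\tfrac12\cX+C_1(\cN+\delta+\eta^2).
\end{equation}

\subsection{The density and spin fluctuations}

The form $\cQ[\mathsf A]$ need not be positive for $\mathsf A\geq0$, because the self-interaction is left out. Onsager's argument \cite{Ons} bounds the loss by $C\sigma$, which diverges in a dilute gas. The kinetic energy gives a better bound. \emph{For $0\leq\mathsf A\leq1$,}
\begin{equation}\label{pos}
\cQ[\mathsf A]\geq-C\delta_R(1+\cK).
\end{equation}
Translation invariance of $\mathsf A$ is not required.

Take a real orthonormal basis $e_l$ of $L^2(\mathbb T^3;\mathbb R^4)$ and the Hermitian one-particle operators $A^l=(e_l,\mathsf A^{1/2}\mu)$. Then $\cQ[\mathsf A]=\sum_l\langle A^l_1A^l_2\rangle$. Since $\mathsf A^{1/2}$ is a contraction, Parseval's identity gives, for bounded operators $O,O'$,
\begin{equation}\label{pars}
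\sum_l\|OA^lO'\psi\|^2\leq\sum_{a,k}\frac{\|O(e^{-ik\cdot x}f^a-\tau^a_k)O'\psi\|^2}{(1+R^2k^2)^4},
\end{equation}
where $\tau^a_k$ are the Fourier coefficients of $\tau^a$. In particular $\sum_l\|A^l\psi\|^2\leq CR^{-3}\|\psi\|^2$. For any bounded $Y$, the inequality $\|\sum_jY_j\Psi\|^2\geq0$ reads
\begin{equation}\label{ons}
\langle Y_1^\dagger Y_2\rangle\geq-\frac{\|Y_1\Psi\|^2}{N-1}.
\end{equation}
The choice $Y=A^l$ proves (\ref{pos}) when $\delta_R=\sigma$.

Suppose that $\delta_R<\sigma$. Let $P_<$ and $P_>$ project on the momenta $|k|\leq k_1$ and $|k|>k_2$, where $1\leq k_1\leq k_2$. We remove the transitions from low to high momenta by adding an anti-Hermitian operator:
\[
Z^l=P_<A^lP_>,\qquad Y^l=A^l+Z^l-Z^{l\dagger}=(1-P_>)A^lP_<+A^l(1-P_<)+Z^l .
\]
The cross terms in $\langle Y_1^{l\dagger}Y_2^l\rangle$ cancel by the symmetry of $\Psi$, which leaves
\begin{equation}\label{square}
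\langle A^l_1A^l_2\rangle=\langle Y_1^{l\dagger}Y^l_2\rangle+2\,\mathrm{Re}\langle Z^l_1Z^l_2\rangle-2\langle Z_1^{l\dagger}Z^l_2\rangle .
\end{equation}
Counting the momenta which contribute to (\ref{pars}), we find
\begin{align*}
\sum_l\|Z^l\psi\|^2&\leq Ck_1^3\|P_>\psi\|^2\leq Ck_1^3k_2^{-2}\|\nabla\psi\|^2, &
\sum_l\|Z^{l\dagger}\psi\|^2&\leq CR^{-3}\|\psi\|^2,\\
\sum_l\|A^l(1-P_<)\psi\|^2&\leq CR^{-3}k_1^{-2}\|\nabla\psi\|^2, &
\sum_l\|(1-P_>)A^lP_<\psi\|^2&\leq Ck_2^3\|\psi\|^2 .
\end{align*}
We estimate the three terms of (\ref{square}) by (\ref{ons}), (\ref{av}) and the Cauchy-Schwarz inequality, respectively, and sum over $l$. Since $\|\nabla_1\Psi\|^2\leq C(1+\cK)$,
\[
\cQ[\mathsf A]\geq-C(1+\cK)\biggl(\frac{k_2^3}{N}+\frac{\sigma}{k_1^2}+\frac{k_1^3}{k_2^2}+\sqrt{\frac{\sigma k_1^3}{k_2^2}}\biggr).
\]
Choose $k_1^2=\sigma/\delta_R$ and $k_2^3=N\delta_R$. The value $\delta_R=\sigma^{3/5}N^{-4/25}$ gives $\sigma k_1^3/k_2^2=\delta_R^2$. Hence $k_1^3/k_2^2\leq\delta_R\leq1$, which also confirms $k_1\leq k_2$. All four terms are at most $\delta_R$, and (\ref{pos}) follows.

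The dipole energy does not control transverse spin fluctuations, but these are controlled by the density fluctuations and the depolarization. Split $\cQ[1]=\cQ_0+\cQ_s$ into its density and spin blocks. Let $w_R\geq0$ be the kernel of $\cR^2$. Using $\cR^2\tau=\tau+O(R^2)$, we get
\[
\cQ_s-F^2\cQ_0=-\langle w_R(x_1-x_2)X_{12}\rangle+2F\langle\rho(x_1)S_1\rangle+O(R^2)\leq C(\cN+R^2).
\]
Applying (\ref{pos}) to the dipole block of $\mathsf W$ gives $g\cQ_0\leq\cQ+C\delta(1+\cK)$. Hence $\cQ[1]\leq C(\cE+\delta)$. Finally we apply (\ref{pos}) to $\|\mathsf A\|\pm\mathsf A$ and conclude that, for every bounded symmetric $\mathsf A$,
\begin{equation}\label{anyA}
|\cQ[\mathsf A]|\leq C\|\mathsf A\|(\cE+\delta).
\end{equation}

\subsection{The evolution of the modulated energy}

Both identities (\ref{ident}) have the form $\pm\langle\cD\cH\rangle$. Here $\cD$ acts on one-particle operators as $[\mathsf d,\cdot\,]$, with one of the two operators in (\ref{d}), and extends to products by the Leibniz rule. We treat the three terms of (\ref{calH}) in turn.

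The first term gives $\cD M$, a symmetric differential operator of order at most two with bounded smooth coefficients. By (\ref{d}), $(\cD M)\varphi=\mathsf d\lambda-\mathsf dr$. The spinor $\mathsf d\lambda$ again belongs to the eigenvalue $F-2$. The spinor $\mathsf dr$ is $O(\eta)$, and it is orthogonal to $\varphi$ because $\langle\varphi,r\rangle=0$ and $\mathsf d\varphi=0$. The decomposition with $p$ and $q$, together with (\ref{poinc}) and (\ref{normal}), gives
\begin{equation}\label{t1}
|\langle(\cD M)_1\rangle|\leq C(\cE+\delta+\eta^2).
\end{equation}

For the second term, note that $\cD$ transports and rotates the microscopic densities $\delta(x-x_j)f_j^a$ by the operator
\[
\mathsf T(m_0,\mathbf m)=\bigl(-\partial_i(u_im_0),\ -\partial_i(u_i\mathbf m)+\boldsymbol\beta\times\mathbf m\bigr).
\]
Their means $\tau$ obey the same law, because $\mathsf d\varphi=0$. Hence $\cD\mu_j=\mathsf T_R\mu_j$, where
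\[
\mathsf T_R=\cR\mathsf T\cR^{-1}=\mathsf T+\cR\bigl(-2R^2[\mathsf T,\Delta]+R^4[\mathsf T,\Delta^2]\bigr).
\]
The two commutators have orders two and four, so $\mathsf T_R+\bu\cdot\nabla$ is bounded on $L^2$ uniformly in $R\leq1$. The commutator $[\bu\cdot\nabla,\mathsf G]$ is bounded as well. Indeed, $|k'|\,|\mathsf G(k)-\mathsf G(k')|\leq C|k-k'|$, so its norm is at most $C\sum_k|k||\bu_k|$. Therefore $\mathsf A=\mathsf T_R^*\mathsf W+\mathsf W\mathsf T_R$ is symmetric and uniformly bounded. By (\ref{anyA}),
\begin{equation}\label{t2}
|\langle\cD(\mu_1,\mathsf W\mu_2)\rangle|=|\cQ[\mathsf A]|\leq C(\cE+\delta).
\end{equation}

The last term contains the large coupling $\kappa$. Since $X_{12}$ commutes with $\bff_1+\bff_2$,
\[
\cD(wX_{12})=\bigl(\bu(x_1)-\bu(x_2)\bigr)\cdot\nabla w\,X_{12}+iw\bigl[(\boldsymbol\beta(x_1)-\boldsymbol\beta(x_2))\cdot\bff_1,X_{12}\bigr].
\]
By (\ref{w}) and the Cauchy-Schwarz inequality, $\kappa$ times its expectation is at most $C\cX+C\kappa\langle w|x_1-x_2|^2\rangle$ in modulus. The function $w|x|^2$ has $L^1$ norm $O(\ell^2)$ and $L^{3/2}$ norm $O(\ell)$. We split $\Psi=p_1\Psi+q_1\Psi$, and use the boundedness of $\rho$ on the first part and the Sobolev inequality on the second. With $\kappa\ell\leq1$ this gives
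\begin{equation}\label{t3}
\kappa|\langle\cD(wX_{12})\rangle|\leq C(\cX+\kappa\ell^2+\kappa\ell\cY^2)\leq C(\cE+\delta).
\end{equation}

Now put $\mathcal G=\langle\cH\rangle+(C_1+1)\cN$. By (\ref{pos}), $|\cQ|\leq\cQ+C\delta(1+\cK)$. For $\delta_0$ small, this and (\ref{coer}) yield
\[
\tfrac14\cE-C(\delta+\eta^2)\leq\mathcal G\leq C(\cE+\delta+\eta^2).
\]
Equations (\ref{ident}) and (\ref{t1})--(\ref{t3}) then give $d\mathcal G/dt\leq C\mathcal G+C'(\delta+\eta^2)$. Gronwall's inequality proves (\ref{main}), after the constant in the exponent is increased by one to absorb the time integral.

\subsection{Bounded exchange coupling}

The condition $\kappa\to\infty$ cannot be dropped. Take $U=0$, $\mathbf b=0$ and the helix $\varphi=e^{-ikzf_z}\chi_0$, where $f_x\chi_0=F\chi_0$, $|\chi_0|=1$ and $0\neq k\in2\pi\mathbb Z$. It has $\rho=1$, $\bv=0$, $\mathbf B=0$ and $\bn=(\cos kz,\sin kz,0)$, and it is a stationary solution of (\ref{cont})--(\ref{LL}).

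At fixed $\kappa,\ell,R$ the pair interaction is bounded, so the limit $N\to\infty$ is given by the Hartree equation \cite{Spo}. That equation preserves the form $e^{-ikzf_z}\chi(t)$. It reduces to $i\dot\chi=(\frac12k^2f_z^2+V_\chi)\chi$, where the mean field $V_\chi$ is quadratic in $\chi$ with coefficients bounded uniformly in $\ell$ and $R$. At $t=0$ it is a combination of $1$ and $f_x$. The part of $f_z^2\chi_0$ orthogonal to $\chi_0$ has $f_x=F-2$ and squared norm $F(2F-1)/4$. Consequently
\begin{equation}\label{fail}
\lim_{N\to\infty}\int\bn\cdot\mathbf F_N=F-\frac{F(2F-1)}{8}k^4t^2+O(t^3),
\end{equation}
uniformly in $\ell$ and $R$, while the hydrodynamic value is $F$. Thus at a fixed coupling, such as $\kappa=c$, the closure has an error of order one even for an initially pure condensate.

\section{\label{exc}Excitations in the magnetized condensate}

Let $U=0$ and $\mathbf b=b\,\mathbf e_z$. The uniformly magnetized state is $\varphi=e^{-iE_0t}e_F$, where $f_ze_F=Fe_F$ and $E_0=g-Fb_0$. Here $b_0=b-c\nu F$ is the internal field. Near this state we use the coordinates
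\begin{equation}\label{chart}
\varphi=e^{-iE_0t}\,e^{\xi}\exp\bigl(\zeta f_-/\sqrt{2F}\bigr)e_F,\qquad \xi,\zeta\in\mathbb C,\quad f_-=f_x-if_y .
\end{equation}
To first order $\rho=1+2\,\mathrm{Re}\,\xi$ and $F_x+iF_y=\sqrt{2F}\,\zeta$.

\subsection{Wave at an arbitrary angle to the magnetic field}

Take $k\neq0$ in the $xz$ plane at an angle $\vartheta$ to the field, and put $\varepsilon=k^2/2$, $\varepsilon_s=\varepsilon+b_0$. The linearization of (\ref{proj}) is
\[
i\partial_t\xi=\varepsilon\xi+2g\,\mathrm{Re}\,\xi+cF\cos\vartheta\,m_k,\qquad
i\partial_t\zeta=\varepsilon_s\zeta+c\sqrt{F/2}\,\sin\vartheta\,m_k,
\]
where $m_k=2F\cos\vartheta\,\mathrm{Re}\,\xi+\sqrt{2F}\sin\vartheta\,\mathrm{Re}\,\zeta$ is the perturbation of the spin density along $k$. Eliminating the imaginary parts, we get
\begin{gather}
(\omega^2-\omega_p^2)(\omega^2-\omega_s^2)=2c^2F^3\varepsilon\varepsilon_s\sin^2\vartheta\cos^2\vartheta,\label{disp}\\
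\omega_p^2=\varepsilon(\varepsilon+2g+2cF^2\cos^2\vartheta),\qquad\omega_s^2=\varepsilon_s(\varepsilon_s+cF\sin^2\vartheta).\nonumber
\end{gather}
The two factors are the known dipolar Bogoliubov branch \cite{Lah} and the Herring-Kittel spin wave \cite{HK}. The right-hand side couples them.

In the notation of Ref.~\cite{TO}, $\omega_f=cF$ and $\Omega=\varepsilon_s+\omega_f$. For the perpendicular wave we recover the law $\omega^2=\Omega(\Omega-\omega_f)$ found there. For the parallel wave we obtain $|\Omega-\omega_f|$ in place of $\Omega$. The difference is the torque exerted on the equilibrium magnetization by the oscillating part of the magnetic induction.

The roots $\omega^2$ are the eigenvalues of the product of $\mathrm{diag}(\varepsilon,\varepsilon_s)$ with a symmetric matrix which exceeds it by a nonnegative one. They are nonnegative when $\varepsilon_s\geq0$. So only finitely many lattice modes can be unstable, and none is unstable for $b_0\geq0$. The product of the two roots is negative, and a mode grows, when
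\begin{equation}\label{band}
-\,\frac{cF\sin^2\vartheta\,(\varepsilon+2g)}{\varepsilon+2g+2cF^2\cos^2\vartheta}<\varepsilon_s<0 .
\end{equation}
For a box of physical side $L_0$ at fixed density and field, the dimensionless parameters $b_0$ and $c$ are proportional to $L_0^2$. The spacing of the values $\varepsilon=2\pi^2j^2$ below $|b_0|$ is only $O(L_0)$. Hence for $c>0$ and any negative internal field, some perpendicular lattice mode satisfies (\ref{band}) in every sufficiently large box.

\subsection{Stability at positive internal field}

\emph{If $b_0>0$ and $\delta$ is small, the distance from the uniform state satisfies}
\begin{equation}\label{stab}
\cE(t)\leq C\bigl(\cE(0)+\delta\bigr)\qquad\text{\emph{for all }}t .
\end{equation}
Indeed, for this state $L$ is a number and $M=-\frac12\Delta+b_0S$. Therefore $\langle\cH\rangle=\cK/2+b_0\cN+\cQ/2+\cX$ is conserved, and (\ref{pos}) gives (\ref{stab}).

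\subsection{Instability at negative internal field}

Fix $g,c,\nu,b$, and suppose that the largest growth rate $\Gamma=\max\mathrm{Im}\,\omega$ of (\ref{disp}) over the lattice is positive. \emph{Then there are an integer $m\geq1$ and constants $a_*,C>0$ with the following property. If $\kappa\ell\leq1$ and $\delta^{1/(2m+2)}\leq a_0\leq a_*$, there is a normalized ferromagnetic field $\varphi_0$ with $\|\varphi_0-e_F\|_{C^2}\leq Ca_0$ such that the transverse spin density of $e^{-iHt}\varphi_0^{\otimes N}$ satisfies}
\begin{equation}\label{inst}
C^{-1}a_0e^{\Gamma t}\leq\|\mathbf F_{N,\perp}(t)\|_1\leq Ca_0e^{\Gamma t},\qquad 0\leq t\leq\frac1\Gamma\ln\frac{a_*}{a_0}.
\end{equation}
When $\delta$ is a negative power of $N$, the initial amplitude $a_0$ can be one too. The transverse magnetization then reaches a value independent of $N$ in a time of order $\ln N$.

The proof uses Grenier's approximate solutions \cite{Gre}, which Han-Kwan and Nguyen \cite{HKN} applied to classical particles. Let $z\in\mathbb R^4$ collect the real and imaginary parts of $\xi$ and $\zeta$. Equation (\ref{proj}) takes the form $\partial_tz=\mathsf Lz+\mathsf N(z)$. The remainder $\mathsf N$ is at least quadratic, and it is built from analytic functions of $z$, derivatives and the multiplier $\mathsf G$. The eigenvalues of the matrices $\mathsf L(k)$ have real parts at most $\Gamma$. This includes $k=0$, where they are $0$ and $\pm ib$.

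Choose $k_*\neq0$ and an eigenvector $z_*$ of $\mathsf L(k_*)$ with eigenvalue $\Gamma+i\omega_*$. Its $\zeta$ components do not both vanish, since the equation for $\xi$ alone has real frequencies. With $a=a_0e^{\Gamma t}$ and $\phi=k_*\cdot x+\omega_*t$, we put
\[
z=a\,\mathrm{Re}(z_*e^{i\phi})+\sum_{j=2}^ma^j\sum_{|l|\leq j}z_{jl}e^{il\phi}.
\]
Products, derivatives and $\mathsf G$ preserve this form. At order $a^j$ the equation expresses $(j\Gamma+il\omega_*-\mathsf L(lk_*))z_{jl}$ through lower orders. This matrix is invertible for $j\geq2$, so the coefficients are determined recursively, and $z$ is real. For $a\leq a_*$ small, the defect and each of its derivatives are $O(a^{m+1})$. The norm of $\varphi$ tends to 1 as $t\to-\infty$, and its time derivative is $O(a^{m+1})$. Normalizing $\varphi$ therefore keeps $\eta\leq C_ma^{m+1}$.

For each $m$ we can take $a_*$ so small that $\rho\geq1/2$ and the derivatives of $\varphi$ entering (\ref{main}) are within 1 of those of the uniform state. The constant in (\ref{main}) then has a value $C_0$ independent of $m$. We fix $m\geq1$ with $(2m+2)\Gamma\geq C_0$ and take $\varphi_0=\varphi(0)$. Since $\cE(0)\leq C\delta$ and $\delta\leq a_0^{2m+2}$, we obtain $\cE(t)\leq Ca^{2m+2}$. By the argument following (\ref{poinc}), $\|\mathbf F_N-\mathbf F\|_1\leq Ca^2$. On the other hand $\|\mathbf F_\perp\|_1=c_*a+O(a^2)$, where $c_*>0$ does not depend on time because $k_*\neq0$. Decreasing $a_*$ once more gives (\ref{inst}).

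\section{Discussion}

We have derived the continuity equation (\ref{cont}), the Euler equation (\ref{euler}) and the Landau-Lifshitz equation (\ref{LL}) from the many-particle Hamiltonian (\ref{H}), for every integer spin $F\geq1$. Equations of this form were known from formal arguments \cite{Lam,BPR,KK,TO}. What is new is the estimate (\ref{main}), which replaces the three assumptions of Ref.~\cite{TO} by bounds. For an initially pure condensate, on a fixed time interval, the depolarization $\cN$ is $O(\delta)$. The error of the self-consistent field energy of the repulsive and dipole forces, measured by $\cQ$, is also $O(\delta)$. The exact kinetic tensor and spin current differ from their closed forms (\ref{closure}) by $O(\sqrt\delta)$, and these differences are what the kinetic pressure and the thermal-spin terms describe. Equation (\ref{fail}) shows that zero temperature alone does not make them vanish: a strong exchange is needed.

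The same estimate carries the spin wave instability from linear hydrodynamics to the Schr\"odinger equation. By (\ref{stab}) and (\ref{inst}), the threshold in a large box is the vanishing of the internal field, which is $B_0=4\pi\gamma F_0$ in the notation of Ref.~\cite{TO}. Below it the many-particle system grows at the linear rate $\Gamma$ up to an amplitude independent of $N$.

The proof has definite limits. It requires a periodic box and a positive density, so it excludes singular vortex cores and the edge of a trapped cloud. It uses a particular smoothing of the dipole force. The repulsive and dipole interactions stay in the Born regime, with $R\gg N^{-19/45}$, and we do not claim that this exponent or the rates are optimal. The Gross-Pitaevskii scaling of these two interactions, and states with a macroscopic thermal component, are not covered.

\end{document}
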